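\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{theo*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\AAA}{\mathbb{A}}
\newcommand{\BBB}{\mathbb{B}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\DDD}{\mathbb{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cat}{\mathsf{cat}}
\newcommand{\gpd}{\mathsf{gpd}}
\newcommand{\lax}{/\!/}

\title{A short proof that admissible $2$-functors are $2$-admissible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18N10, 18N15, 18A40}

\begin{document}

\begin{abstract}
Clementino and Lucatelli Nunes showed that, in the presence of comma objects, a reflective $2$-functor that is admissible in the sense of Janelidze's Galois theory is $2$-admissible: its liftings to lax comma $2$-categories are $2$-premonadic and induce lax idempotent $2$-monads. We prove this directly from the definitions. Admissibility makes each component of the lifted counit a comma square. Such a morphism has a section, which gives premonadicity, and strict liftings along it are terminal among all liftings, which gives lax idempotency. The argument needs only part of the admissibility hypothesis. We use this to show that the inclusion of groupoids into categories is $2$-admissible, although it is not admissible.
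\end{abstract}

\maketitle

\section*{Introduction}

In Janelidze's Galois theory~\cite{Jan,BJ}, a reflection is admissible, or semi-left-exact~\cite{CHK}, if the adjunctions that it induces between slice categories are again reflections. Clementino and Lucatelli Nunes~\cite{CLN} introduced a two dimensional version of this notion, suited to the lax orthogonal factorization systems of~\cite{CLF}. Pullbacks are replaced by comma objects, and the induced right $2$-adjoints are required to be $2$-premonadic and to induce lax idempotent $2$-monads. The following result, \cite[Theorem~6.13]{CLN}, relates the two notions and is the main source of examples in that paper.

\begin{theo*}
Let $F\dashv G:\AAA\to\BBB$ be a $2$-adjunction, where $\AAA$ has comma objects. If $G$ is admissible with respect to the basic fibration, then it is $2$-admissible.
\end{theo*}

The original proof, which is the only one we know of, has three stages. It factors the lifted $2$-adjunction through a strict comma $2$-category \cite[Theorem~5.10 and Proposition~6.12]{CLN}. It then treats the factor between the strict and the lax comma $2$-categories \cite[Theorem~5.11]{CLN}. Finally, it transfers the conclusion to the composite \cite[Corollary~4.15]{CLN}. These stages depend on a characterization of lax idempotent $2$-adjunctions obtained by doctrinal adjunction, on cancellation properties of adjunctions with identity unit or counit, and on Beck's premonadicity theorem.

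We use none of these results, and work with the lifted $2$-adjunction itself. Admissibility says that its counit is a comma square. The one dimensional universal property of this square gives a section of the counit, and hence a formula for the inverse of the comparison $2$-functor on hom-categories. The two dimensional universal property gives a \emph{unique} $2$-cell from any lifting along the counit to a strict one. The unit required for lax idempotency is one of these $2$-cells, and its triangle identity and modification axiom follow from uniqueness.

The ingredients have precedents. The lax idempotency of the comma $2$-monad goes back to Street~\cite{Street}; see \cite{Kock} for the general notion and \cite{LNT} for a recent account. Limits of arrows are used in a similar way for morphism classifiers in \cite[Section~4]{BKP} and \cite[Section~2]{LS}. The section and a particular case of the $2$-cell of Lemma~\ref{lem:comma} occur in the proof of \cite[Theorem~5.11]{CLN}, and Lemma~\ref{lem:counit} retains, for one object at a time, the idea of the factorization in \cite[Proposition~6.12]{CLN}. Clementino and L\'opez Franco~\cite{CLF,CLFord} derive simplicity from properties of a comparison morphism into a comma object, and condition~(b) of Proposition~\ref{prop:criterion} is close to their order-enriched criterion \cite[Proposition~11.9]{CLFord}. The premonadicity half of that proposition is an elementary case of Beck's theorem (see~\cite{MS}). What we add is the observation that a single uniqueness property of the counit replaces the theory of composite $2$-adjunctions.

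In Section~\ref{sec:prelim} we give the definitions needed to state the theorem. The proof occupies Sections~\ref{sec:criterion} and~\ref{sec:admissibility}: the former gives two sufficient conditions on a counit, and the latter verifies them. The resulting Theorem~\ref{theo:main} has a weaker hypothesis than the statement above. In Section~\ref{sec:example}, which is not needed for the proof, we apply it to a reflection that is not admissible.

\section{Preliminaries}\label{sec:prelim}

All notions are strict, that is, $\mathsf{Cat}$-enriched. Juxtaposition denotes composition of $1$-cells and whiskering, and a dot denotes vertical composition. A $2$-functor is \emph{fully faithful} if it is an isomorphism on hom-categories. As usual, a right $2$-adjoint is fully faithful if and only if the counit is invertible.

\begin{defi}[Pre-Kock-Z\"oberlein $2$-functor]\label{def:KZ}
Let $U:\DDD\to\CCC$ have a left $2$-adjoint $L$, with counit $\delta$ and unit $\alpha$. Write $R=UL$ and $\mu=U\delta L$.
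\begin{itemize}
\item[--] The $2$-monad $(R,\mu,\alpha)$ is \emph{lax idempotent} if $\mu\dashv\alpha R$ with identity counit. Explicitly, there is a modification with components $\Gamma_Y:\id_{RRY}\Rightarrow\alpha_{RY}\mu_Y$ such that $\mu_Y\Gamma_Y$ and $\Gamma_Y\alpha_{RY}$ are identities.
\item[--] The $2$-functor $U$ is \emph{$2$-premonadic} if the Eilenberg-Moore comparison is fully faithful. Explicitly, $U$ maps each $\DDD(X,X')$ isomorphically onto the subcategory of $\CCC(UX,UX')$ formed by the $1$-cells and $2$-cells $h$ such that
\begin{equation}\label{eq:algebra}
h\,(U\delta_X)=(U\delta_{X'})(Rh).
\end{equation}
\end{itemize}
If both conditions hold, $U$ is called \emph{pre-Kock-Z\"oberlein}.
\end{defi}

\subsection*{Comma objects}
A comma object of $a:w\to z$ along $c:y\to z$ is a square
\[
\xymatrix{
a\downarrow c\ar[r]^-{p}\ar[d]_{q}\ar@{}[dr]|{\overset{\lambda}{\Longleftarrow}} & w\ar[d]^{a}\\
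y\ar[r]_{c} & z}
\]
with $\lambda:ap\Rightarrow cq$, which has the following two properties.
\begin{enumerate}[(C1)]
\item Given $h_0:u\to w$, $h_1:u\to y$ and $\gamma:ah_0\Rightarrow ch_1$, there is a unique $h:u\to a\downarrow c$ with $ph=h_0$, $qh=h_1$ and $\lambda h=\gamma$.
\item Given $k,h:u\to a\downarrow c$ and $2$-cells $\xi_0:pk\Rightarrow ph$, $\xi_1:qk\Rightarrow qh$ with $c\xi_1\cdot\lambda k=\lambda h\cdot a\xi_0$, there is a unique $\xi:k\Rightarrow h$ with $p\xi=\xi_0$ and $q\xi=\xi_1$.
\end{enumerate}

\subsection*{Lax comma $2$-categories}
Let $z$ be an object of a $2$-category $\AAA$. The objects of $\AAA\lax z$ are the pairs $(w,a)$ with $a:w\to z$. A morphism $(v,c)\to(w,a)$ is a pair $(f,\gamma)$ with $f:v\to w$ and $\gamma:af\Rightarrow c$, and composition is
\[
(f,\gamma)(k,\kappa)=(fk,\ \kappa\cdot\gamma k).
\]
A $2$-cell $(f,\gamma)\Rightarrow(f',\gamma')$ is a $2$-cell $\zeta:f\Rightarrow f'$ of $\AAA$ with $\gamma'\cdot a\zeta=\gamma$. The morphism $(f,\gamma)$ is \emph{strict} if $\gamma$ is an identity. The strict morphisms and all $2$-cells between them form the comma $2$-category $\AAA/z$.

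\subsection*{The two liftings of a $2$-adjunction}
Let $G:\AAA\to\BBB$ have a left $2$-adjoint $F$, with unit $\eta$. As in~\cite{CLN}, we assume that $\BBB$ has the pullbacks and comma objects along components of $\eta$ that appear in this subsection.

Fix $y\in\BBB$ and put $z=Fy$. Applying $F$ gives a $2$-functor
\[
L:\BBB/y\to\AAA/z,\qquad (x,b)\mapsto(Fx,Fb),
\]
and we also write $L$ for its composite with the inclusion $\AAA/z\to\AAA\lax z$. These two $2$-functors have right $2$-adjoints $P_y$ and $U_y$:
\begin{align}
(\AAA/z)(LZ,X)&\cong(\BBB/y)(Z,P_yX),\label{eq:P}\\
(\AAA\lax z)(LZ,X)&\cong(\BBB/y)(Z,U_yX).\label{eq:U}
\end{align}
For $X=(w,a)$, the object $P_yX$ is the pullback of $Ga$ along $\eta_y$, and $U_yX$ is the comma object $Ga\downarrow\eta_y$, each with its projection to $y$.

Indeed, let $Z=(x,b)$. Transposition along $F\dashv G$ turns a morphism $(f,\gamma):LZ\to X$ into a pair $f^\flat:x\to Gw$, $\gamma^\flat:(Ga)f^\flat\Rightarrow\eta_yb$. By (C1), this is the same as a morphism $x\to Ga\downarrow\eta_y$ over $y$. Property (C2), with $\xi_1=\id_b$, gives the correspondence on $2$-cells. This yields \eqref{eq:U}, $2$-naturally in $Z$. Restricting to identity $2$-cells $\gamma$, and using the pullback, yields \eqref{eq:P}. In the notation of~\cite{CLN}, $P_y=\eta_y^\ast\circ\check G$ and $U_y=\eta_y^\Leftarrow\circ\check G$.

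\begin{defi}[{\cite[Definition~6.4]{CLN}}]
The $2$-functor $G$ is \emph{admissible with respect to the basic fibration} if $G$ and all the $P_y$ are fully faithful. It is \emph{$2$-admissible} if $G$ and all the $U_y$ are pre-Kock-Z\"oberlein.
\end{defi}

\section{Lax idempotent $2$-adjunctions}\label{sec:criterion}

In this section, $L\dashv U$ is an arbitrary $2$-adjunction, with the notation of Definition~\ref{def:KZ}.

\begin{prop}[Criterion on the counit]\label{prop:criterion}
The $2$-functor $U$ is pre-Kock-Z\"oberlein if the following conditions hold for every $X\in\DDD$.
\begin{enumerate}[(a)]
\item The morphism $\delta_X$ has a section.
\item Given $g:Z\to UX$ and $s:LZ\to LUX$ with $\delta_Xs=\delta_X(Lg)$, there is exactly one $2$-cell $\zeta:s\Rightarrow Lg$ such that $\delta_X\zeta$ is an identity.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Premonadicity.} Let $\sigma$ be a section of $\delta_X$. By $2$-naturality of $\delta$, the image $Uf$ of any $1$-cell or $2$-cell $f$ in $\DDD(X,X')$ satisfies \eqref{eq:algebra}. For a $1$-cell or $2$-cell $h$ satisfying \eqref{eq:algebra}, put $Nh=\delta_{X'}(Lh)\sigma$. The functor $N$ is the required inverse, since
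\[
NUf=f\delta_X\sigma=f,\qquad
UNh=(U\delta_{X'})(Rh)(U\sigma)=h\,U(\delta_X\sigma)=h.
\]

\emph{Lax idempotency.} Given $k:Z\to RRY$, let $X=LY$ and $g=\mu_Yk$, and let $s:LZ\to LUX$ be the transpose of $k$. Transposition takes $Lg$ to $\alpha_{RY}g$, and composition with $\delta_X$ to composition with $\mu_Y$. Thus $\delta_Xs$ and $\delta_X(Lg)$ both have transpose $g$, and (b) becomes:
\begin{equation}\label{eq:unique}
\text{there is exactly one $\Gamma(k):k\Rightarrow\alpha_{RY}\mu_Yk$ with $\mu_Y\Gamma(k)=\id$.}
\end{equation}
Put $\Gamma_Y=\Gamma(\id_{RRY})$, so that $\mu_Y\Gamma_Y=\id$. The two remaining equations follow from the uniqueness in \eqref{eq:unique}. First, $\Gamma_Y\alpha_{RY}$ and $\id_{\alpha_{RY}}$ both satisfy the description of $\Gamma(\alpha_{RY})$, so they are equal. Second, for $f:Y\to Y'$, naturality of $\alpha$ and $\mu$ shows that $(RRf)\Gamma_Y$ and $\Gamma_{Y'}(RRf)$ both satisfy the description of $\Gamma(RRf)$. Their equality is the modification axiom.
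\end{proof}

\section{Admissibility}\label{sec:admissibility}

We return to $F\dashv G$, with $y\in\BBB$ and $z=Fy$. We write $\theta$ for the counit of $L\dashv P_y$ and $\delta$ for the counit of $L\dashv U_y$. Call a morphism
\[
e=(p,\lambda):(v,q)\to(w,a)
\]
of $\AAA\lax z$ a \emph{comma morphism} if $p$, $q$ and $\lambda:ap\Rightarrow q$ exhibit $v$ as a comma object $a\downarrow\id_z$ in $\AAA$.

\begin{lem}[Liftings along a comma morphism]\label{lem:comma}
Let $e:S\to X$ be a comma morphism and let $W\in\AAA\lax z$.
\begin{enumerate}[(i)]
\item Every morphism $W\to X$ is equal to $et$ for a unique strict $t:W\to S$. In particular, $e$ has a section.
\item If $s,t:W\to S$ satisfy $es=et$ and $t$ is strict, there is exactly one $2$-cell $\zeta:s\Rightarrow t$ such that $e\zeta$ is an identity.
\end{enumerate}
\end{lem}

\begin{proof}
Write $S=(v,q)$ and $e=(p,\lambda)$. For strict $t=(h,\id)$ we have $et=(ph,\lambda h)$, so (i) is (C1).

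For (ii), write $s=(k,\kappa)$, where $\kappa:qk\Rightarrow qh$. A $2$-cell as in the statement is precisely a $2$-cell $\zeta:k\Rightarrow h$ of $\AAA$ with $p\zeta=\id$ and $q\zeta=\kappa$. The equation $es=et$ says that $pk=ph$ and $\kappa\cdot\lambda k=\lambda h$. This is the hypothesis of (C2) for $(\xi_0,\xi_1)=(\id,\kappa)$.
\end{proof}

\begin{lem}[The lifted counit]\label{lem:counit}
Let $e:S\to X$ be a comma morphism. If $\theta_S$ is invertible, then $\delta_X$ is a comma morphism.
\end{lem}

\begin{proof}
By \eqref{eq:P} and Lemma~\ref{lem:comma}(i), every morphism $LZ\to X$ is equal to $e\theta_S(Lh)$ for a unique $h:Z\to P_yS$. So $e\theta_S$ is a universal arrow from $L$ to $X$. Since $\delta_X$ is another one, $\delta_X=e\theta_S(Lj)$ for an isomorphism $j:U_yX\to P_yS$. Hence $\delta_X$ is a comma morphism precomposed with a strict isomorphism, and is therefore a comma morphism.
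\end{proof}

\begin{theo}[$2$-admissibility]\label{theo:main}
Let $\AAA$ have comma objects and let $G$ be fully faithful. Suppose that, for every $y\in\BBB$ and every $a:w\to Fy$, the counit $\theta$ is invertible at the object $(a\downarrow\id_{Fy},q)$. Then $G$ is $2$-admissible.

In particular, if $\AAA$ has comma objects and $G$ is admissible with respect to the basic fibration, then $G$ is $2$-admissible.
\end{theo}

\begin{proof}
An invertible counit satisfies (a) and (b) of Proposition~\ref{prop:criterion}, so $G$ is pre-Kock-Z\"oberlein.

Fix $y$. By Lemma~\ref{lem:counit}, every $\delta_X$ is a comma morphism. Lemma~\ref{lem:comma}(i) gives condition (a). Since every $Lg$ is strict, Lemma~\ref{lem:comma}(ii) gives condition (b). Hence $U_y$ is pre-Kock-Z\"oberlein.

Finally, if $G$ is admissible, then each $P_y$ is fully faithful, so $\theta$ is invertible at every object.
\end{proof}

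\section{An example}\label{sec:example}

The examples in \cite[Section~7]{CLN} are all admissible with respect to the basic fibration. We show that the first part of Theorem~\ref{theo:main} applies to a reflection that is not. The proof uses the classical description of exponentials of an opfibration, which goes back to Giraud~\cite{Giraud}.

Let $\cat$ be the $2$-category of small categories, and $\gpd$ its full sub-$2$-category of groupoids, which is closed under comma objects. Let $\eta_y:y\to Fy$ be the functor that freely inverts all morphisms of $y$. Precomposition with $\eta_y$ is bijective on functors into any groupoid $v$. It is also bijective on natural transformations, because the arrow category of $v$ is a groupoid. Thus $F$ is left $2$-adjoint to the inclusion $G:\gpd\to\cat$.

\begin{theo}
The inclusion $G:\gpd\to\cat$ is $2$-admissible, but it is not admissible with respect to the basic fibration.
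\end{theo}

\begin{proof}
Fix $y\in\cat$ and a functor of groupoids $a:w\to z=Fy$, and let $S=(a\downarrow\id_z,q)$. The fibre $Ht$ of $q$ over $t\in z$ is the groupoid of pairs $(u,\varphi:au\to t)$, and postcomposition makes $H$ a functor $z\to\gpd$. For $c:x\to z$ in $\cat$, let $E(c)$ be the pullback of $q$ along $c$. It is the Grothendieck construction of $Hc$: its objects are the pairs $(i,n)$ with $i\in x$ and $n\in H(ci)$, and its morphisms $(i,n)\to(i',n')$ are the pairs $(m,\nu)$ with $m:i\to i'$ and $\nu:H(cm)n\to n'$.

Given a groupoid $v$, define a category $M$ over $z$ as follows. Its objects are the pairs $(t,h:Ht\to v)$. A morphism $(t,h)\to(t',h')$ is a pair $(g:t\to t',\ \tau:h\Rightarrow h'Hg)$, and
\[
(g',\tau')(g,\tau)=(g'g,\ \tau'Hg\cdot\tau).
\]
Since $g$ and $\tau$ are always invertible, $M$ is a groupoid. Functors $k:E(c)\to v$ correspond bijectively, and naturally in $c$, to functors $x\to M$ over $z$. Namely, $k$ corresponds to the functor given by $i\mapsto(ci,h_i)$ and $m\mapsto(cm,\tau_m)$, where
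\[
h_i=k(i,-),\qquad (\tau_m)_n=k(m,\id_{H(cm)n}),
\]
and it is recovered by $k(m,\nu)=h_{i'}(\nu)\,(\tau_m)_n$.

As $M$ is a groupoid, precomposition with $\eta_y$ is a bijection from the functors $z\to M$ over $z$ to the functors $y\to M$ over $z$. Consequently, precomposition with the projection
\[
E(\eta_y)\to E(\id_z)=a\downarrow\id_z
\]
is bijective on functors into every groupoid $v$. The transpose of this projection, which is $\theta_S$, is therefore invertible. By Theorem~\ref{theo:main}, $G$ is $2$-admissible.

Now let $y$ be the span $1\leftarrow0\to2$, so that $Fy$ has exactly one morphism between any two objects. Let $c:w\to Fy$ be the inclusion of the full subgroupoid on $\{1,2\}$. The pullback of $c$ along $\eta_y$ is the discrete category $\{1,2\}$. Hence $\theta_{(w,c)}$ is the inclusion of a discrete groupoid with two objects into a connected one. It is not invertible, so $P_y$ is not fully faithful.
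\end{proof}

\end{document}
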